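\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Universal curvature identities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the Gilkey--Park--Sekigawa classification of symmetric
2-tensor valued universal curvature identities, and of Gilkey's classification in
the scalar case, by testing an invariant on rank one perturbations of the flat
metric. Weyl's second theorem of invariants is not used. His first theorem is
needed only for surjectivity, and we prove it in a few lines.
\end{abstract}
\maketitle

\section{Introduction and outline of paper}
Some curvature identities hold only because the dimension is small; the relation
$\rho=\frac12\tau g$ between the Ricci tensor and the scalar curvature of a surface
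is the most familiar one. Such identities occur in index theory and in the calculus
of variations (see, for example, \cite{A84,G73,GPS11,GPS12,NN14}). This note gives
an elementary proof of the two basic theorems about them. Throughout, $m\ge1$ is the
dimension and $n\ge0$ is an even integer.

\subsection{Scalar invariants}
Write $\mathcal{I}_{m,n}$ for the space of scalar invariants of $m$-dimensional
Riemannian metrics which have weight $n$ in the derivatives of the metric.
Evaluating an invariant on products $N\times\mathbb{R}$ defines the restriction map
$r:\mathcal{I}_{m,n}\rightarrow\mathcal{I}_{m-1,n}$. Precise definitions are given
in Section~\ref{sect-2.1}. An element of $\ker(r)$ is an identity valid on every
manifold of dimension $m-1$.

We take components in a local orthonormal frame, sum over repeated indices, and
choose the sign of the curvature tensor so that $\tau=R_{ijji}$. Put
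$\delta^{i_1\dots i_s}_{j_1\dots j_s}:=\det(\delta_{i_aj_b})$. The {\it Pfaffian} is
$$
E_{m,n}:=\delta^{i_1\dots i_n}_{j_1\dots j_n}\,
R_{i_1i_2j_2j_1}\cdots R_{i_{n-1}i_nj_nj_{n-1}}\in\mathcal{I}_{m,n}\,.
$$
Gilkey's heat equation proof of the Gauss--Bonnet theorem \cite{G73} rests on:

\begin{theorem}\label{thm-1.1}
\ \begin{enumerate}
\item The map $r:\mathcal{I}_{m,n}\rightarrow\mathcal{I}_{m-1,n}$ is surjective.
\item It is bijective if $m>n$.
\item Its kernel is $\mathbb{R}\cdot E_{n,n}$ if $m=n$.
\end{enumerate}
\end{theorem}

\subsection{Symmetric 2-tensor valued invariants}
Write $\mathcal{I}^2_{m,n}$ for the corresponding space of invariants with values in
the symmetric $2$-tensors. With $\circ$ denoting the symmetric product, it contains
the {\it Lovelock tensor}
$$
T^2_{m,n}:=\delta^{i_1\dots i_{n+1}}_{j_1\dots j_{n+1}}\,
R_{i_1i_2j_2j_1}\cdots R_{i_{n-1}i_nj_nj_{n-1}}\,e^{i_{n+1}}\circ e^{j_{n+1}}\,.
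$$
Our object is the main theorem of Gilkey, Park and Sekigawa
\cite[Theorem 1.2]{GPS11}, which they used to identify the Euler--Lagrange equations
of the Gauss--Bonnet integral:

\begin{theorem}\label{thm-1.2}
\ \begin{enumerate}
\item The map $r:\mathcal{I}^2_{m,n}\rightarrow\mathcal{I}^2_{m-1,n}$ is surjective.
\item It is bijective if $m>n+1$.
\item Its kernel is $\mathbb{R}\cdot T^2_{n+1,n}$ if $m=n+1$.
\end{enumerate}
\end{theorem}

The idea of our proof is to perturb the flat metric of $\mathbb{R}^m$ by terms
$\langle v,x\rangle^k\langle u,dx\rangle^2$ with $k\ge2$. An invariant $Q$ of weight
$n$ sees at most $n/2$ such terms at a time. It is therefore determined by
polynomials in at most $n+1$ vectors: two for each term, and one on which the tensor
$Q$ is evaluated. If these vectors lie in a hyperplane, then the metric splits off a
line, so the polynomials vanish there when $r(Q)=0$. This gives Assertion~(2). If
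$m=n+1$, then just one polynomial is left, and it has to be a multiple of the square
of the determinant. This gives Assertion~(3).

For example, let $m=3$ and $n=2$, so that $T^2_{3,2}=2\tau g-4\rho$. For the metric
$|dx|^2+t\langle v,x\rangle^2\langle u,dx\rangle^2$ one finds at the origin that
$$T^2_{3,2}(w,w)=-4t\det(u,v,w)^2\,.$$

\subsection{Earlier work}
The proof in \cite{GPS11} quotes both of Weyl's theorems on the invariants of the
orthogonal group \cite{W46}. The first theorem gives Assertion~(1). A count of the
indices in each monomial gives Assertion~(2), and reduces Assertion~(3) to second
derivatives of the metric. The second theorem, which describes all relations among
scalar products, then supplies generators for the kernel, and these are shown to be
proportional. Indefinite metrics are treated in \cite{GPS12}. Navarro and Navarro
\cite{NN14} streamlined the argument with the theory of natural operations and
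extended it to tensors of any even rank; their proof also relies on both of Weyl's
theorems. They point out that Anderson \cite{A84} had obtained a similar statement
for symmetric $2$-tensors. The older proofs \cite{A84,G73} proceed by longer
computations with multi-indices.

In the proof below, Assertions (2) and (3) require neither of Weyl's theorems and no
combinatorics of indices. Assertion~(1) is deduced from the first theorem in the
usual way \cite{GPS11,NN14}, but we include a proof of that theorem, so that no
result of invariant theory is quoted.

The devices we use have precedents. In a recent proof of Lovelock's theorem on
divergence-free tensors of second order, Navarro and Navarro
\cite[Proposition 2.3]{NN26} evaluate derivatives on rank one jets and recognize a
Gram determinant by orthogonalization. They also use the fact that a small number of
such jets have a common null direction \cite[Proposition 3.1]{NN26}. Fox, Navarro
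and Navarro \cite[Lemmas 1.2, 1.3 and Proposition 4.15]{FNN26} use the same jets, as
well as a reflection fixing a short list of vectors. In these papers the determinant
arises from the divergence equation. What we add is that the condition $r(Q)=0$ can
be read directly on rank one jets of all orders, and that it forces both the bound on
the order and the determinant.

As for Weyl's first theorem, the proof of Atiyah, Bott and Patodi \cite{ABP73} also
begins by applying an arbitrary matrix to an invariant tensor. Gaussian integrals
have been used to prove theorems of this kind by Abdesselam \cite{Ab}, and Brownian
motion by Dahlqvist \cite{D12}. Here a positivity argument reduces the work to
computing a single expectation.

\subsection{Outline of the paper}
Section~\ref{sect-2.1} contains the definitions. We prove Weyl's first theorem in
Section~\ref{sect-2.2} and the surjectivity of $r$ in Section~\ref{sect-2.3}. The
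study of $\ker(r)$ in Section~\ref{sect-2.4} does not depend on these two sections.
Theorems~\ref{thm-1.1} and~\ref{thm-1.2} are deduced in Section~\ref{sect-2.5}.

\section{Invariance theory}\label{sect-2}
We work with symmetric $2$-tensors, regarded as quadratic forms in a tangent vector
$w$. To obtain the scalar version of each definition, lemma and proof in
Sections~\ref{sect-2.1}--\ref{sect-2.4}, omit $w$.

\subsection{Local invariants of the metric}\label{sect-2.1}
The definitions are those of \cite{GPS11}. A {\it local formula} is a polynomial in
$g_{ij}$, $g^{ij}$, $\sqrt{\det(g_{ij})}$ and the partial derivatives of the
$g_{ij}$; we identify it with the function it defines. A derivative of order $k$ has
{\it weight} $k$, and the other variables have weight $0$. An element of
$\mathcal{I}^2_{m,n}$ is an expression $Q=Q_{ij}\,dx^i\circ dx^j$ whose coefficients
are local formulas homogeneous of weight $n$, and whose value $Q(g,P)$ at any point
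$P$ of any $m$-dimensional Riemannian manifold $(M,g)$ does not depend on the
coordinates. If $(N,g_N)$ has dimension $m-1$ and $w\in T_PN$, then
$$
r(Q)(g_N,P)(w,w):=Q\bigl(g_N+(dx^m)^2,(P,0)\bigr)(w,w)\,.
$$
As $Q$ is local, it does not matter whether the last factor is a line or a circle.

Let $J_m$ be the vector space of symmetric $2$-tensor fields on $\mathbb{R}^m$ whose
coefficients are polynomials with terms only of degrees $2,\dots,n$. To
$Q\in\mathcal{I}^2_{m,n}$ we attach the polynomial
$$
q(h,w):=Q(|dx|^2+h,0)(w,w)\quad\text{for}\quad h\in J_m,\ w\in\mathbb{R}^m\,.
$$
It has weight $n$ in $h$ and degree $2$ in $w$. It is $O(m)$-invariant, since
orthogonal changes of coordinates preserve $|dx|^2$. In normal coordinates centered
at $P$, any metric has the form $g=|dx|^2+h+O(|x|^{n+1})$ with $h\in J_m$. Since $Q$
involves at most $n$ derivatives, we then have
\begin{equation}\label{eqn-2.a}
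Q(g,P)(w,w)=q(h,w)\,.
\end{equation}
Thus $q$ determines $Q$.

\subsection{H. Weyl's first theorem}\label{sect-2.2}
For each partition $\pi$ of $\{1,\dots,s\}$ into pairs, let
$\delta_\pi\in\otimes^s\mathbb{R}^d$ be the $O(d)$-invariant tensor with components
$\prod_{\{a,b\}\in\pi}\delta_{i_ai_b}$. Taking the inner product with $\delta_\pi$
contracts the indices of a tensor in pairs. We shall use the Isserlis--Wick formula
\cite{I18}: if $X_1,\dots,X_s$ are jointly Gaussian with mean zero, then
$$
\mathbb{E}[X_1\cdots X_s]=\sum_\pi\prod_{\{a,b\}\in\pi}\mathbb{E}[X_aX_b]\,.
$$
(Compare the coefficients of $t_1\cdots t_s$ in
$\mathbb{E}[e^{X}]=e^{\mathbb{E}[X^2]/2}$, where $X=\sum_at_aX_a$.)

\begin{lemma}\label{lem-2.1}
The $\delta_\pi$ span the $O(d)$-invariant tensors in $\otimes^s\mathbb{R}^d$.
\end{lemma}

\begin{proof}
It suffices to show that an invariant tensor $\xi$ which is orthogonal to every
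$\delta_\pi$ is zero. For a real $d\times d$ matrix $A$, put
$f(A):=\langle A^{\otimes s}\xi,\xi\rangle$. By the polar decomposition, $A=S^2U$
with $S$ symmetric and $U$ orthogonal. Since $U^{\otimes s}\xi=\xi$,
$$f(A)=|S^{\otimes s}\xi|^2\ge0\,.$$
Now let the entries of $A$ be independent standard Gaussian variables, so that
$\mathbb{E}[A_{ij}A_{kl}]=\delta_{ik}\delta_{jl}$. Then
$$
\mathbb{E}[f(A)]
=\xi_{i_1\dots i_s}\,\xi_{j_1\dots j_s}\,\mathbb{E}[A_{i_1j_1}\cdots A_{i_sj_s}]
=\sum_\pi\langle\xi,\delta_\pi\rangle^2=0\,.
$$
The Gaussian density is positive, so the continuous non-negative function $f$
vanishes identically. In particular $|\xi|^2=f(\operatorname{Id})=0$.
\end{proof}

\subsection{The restriction map}\label{sect-2.3}
We recall the classical {\it normal tensors} of a Riemannian manifold $(M,g)$.
Regard $\exp_P^*g$ as a function from a neighborhood of $0$ in $T_PM$ to
$S^2T_P^*M$, and let $G_k(P)\in\otimes^{k+2}T_P^*M$ be its $k$-th derivative at $0$.

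In any coordinates, the components of $G_k$ are local formulas of weight $k$. Indeed,
repeated differentiation of the geodesic equation
$\ddot x^i=-\Gamma_{jl}{}^i\dot x^j\dot x^l$ shows that the Taylor coefficients of
$\exp_P$ of degree $s\ge1$ are local formulas of weight $s-1$. Substituting this
series in $g_{ij}(x)dx^i\circ dx^j$ gives the claim.

\begin{lemma}\label{lem-2.2}
The map $r:\mathcal{I}^2_{m,n}\rightarrow\mathcal{I}^2_{m-1,n}$ is surjective.
\end{lemma}

\begin{proof}
Let $Q\in\mathcal{I}^2_{m-1,n}$. For $h\in J_{m-1}$, let $h^{(k)}$ be the tensor of
$k$-th derivatives of $h$ at $0$. The polynomial $q$ is a finite sum of terms
$$
\langle\xi,h^{(k_1)}\otimes\dots\otimes h^{(k_\ell)}\otimes w\otimes w\rangle
\quad\text{with}\quad k_1+\dots+k_\ell=n\,,
$$
where the $\xi$ are constant tensors. Since $q$ is invariant, we may replace each
$\xi$ by its average over $O(m-1)$. In Equation~(\ref{eqn-2.a}) we have
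$h^{(k)}=G_k(P)$. Lemma~\ref{lem-2.1} therefore expresses $Q(w,w)$ as a fixed linear
combination of complete contractions of the tensors
$G_{k_1}\otimes\dots\otimes G_{k_\ell}\otimes w\otimes w$.

The same linear combination, formed in dimension $m$, defines an element
$\tilde Q\in\mathcal{I}^2_{m,n}$. The exponential map of $N\times\mathbb{R}$ is the
product of the exponential maps of the factors, so for $k\ge2$ the tensor $G_k$ of
$N\times\mathbb{R}$ is the pullback of that of $N$. Hence $r(\tilde Q)=Q$.
\end{proof}

\subsection{Rank one perturbations of the flat metric}\label{sect-2.4}
Fix $Q\in\mathcal{I}^2_{m,n}$. Let $\kappa=(k_1,\dots,k_\ell)$, where $\ell\ge0$ and
$2\le k_a\le n$. Given vectors $u_a,v_a,w\in\mathbb{R}^m$, put
$$h_a:=\langle v_a,x\rangle^{k_a}\langle u_a,dx\rangle^2\in J_m$$
and
$$
F_\kappa(u_1,v_1,\dots,u_\ell,v_\ell,w):=
\partial_{t_1}\cdots\partial_{t_\ell}\big|_{t=0}\,
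q(t_1h_1+\dots+t_\ell h_\ell,w)\,.
$$
This is the $\ell$-th differential of $q(\cdot,w)$ at $0$, evaluated on
$h_1,\dots,h_\ell$, so it is linear in each $h_a$. Thus $F_\kappa$ is an
$O(m)$-invariant polynomial, homogeneous of degree $2$ in $w$, of degree $2$ in each
$u_a$, and of degree $k_a$ in $v_a$.

\begin{lemma}\label{lem-2.3}
\ \begin{enumerate}
\item If every $F_\kappa$ is zero, then $Q=0$.
\item If $F_\kappa\ne0$, then $2\ell\le n$, with equality only if
$\kappa=(2,\dots,2)$.
\item If $r(Q)=0$, then $F_\kappa$ vanishes whenever its arguments do not span
$\mathbb{R}^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By polarization, the $k$-th powers of linear forms span the homogeneous polynomials
of degree $k$. Applying this both in $x$ and in $dx$, we see that the tensors
$\langle v,x\rangle^k\langle u,dx\rangle^2$ with $2\le k\le n$ span $J_m$. So if
every $F_\kappa$ is zero, then the polynomial $q(\cdot,w)$ vanishes at $0$ together
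with all its differentials. Hence $q=0$, which proves Assertion~(1).

Since $q$ has weight $n$, we have $F_\kappa=0$ unless $k_1+\dots+k_\ell=n$. Each
$k_a$ is at least $2$, and Assertion~(2) follows.

If the arguments do not span $\mathbb{R}^m$, then by $O(m)$-invariance we may assume
that they lie in $\mathbb{R}^{m-1}$. The $h_a$ then involve neither $x^m$ nor $dx^m$.
Thus near the origin $|dx|^2+\sum_at_ah_a=g_t+(dx^m)^2$, where $g_t$ is a metric in
the first $m-1$ variables. Consequently
$q(\sum_at_ah_a,w)=r(Q)(g_t,0)(w,w)$ for all $t$, which proves Assertion~(3).
\end{proof}

\begin{lemma}\label{lem-2.4}
Let $F(z_1,\dots,z_m)$ be an $O(m)$-invariant function of $m$ vectors in
$\mathbb{R}^m$ which is a quadratic form in each $z_i$, and which vanishes when the
$z_i$ are linearly dependent. If $e_1,\dots,e_m$ is the standard basis, then
$$F(z_1,\dots,z_m)=F(e_1,\dots,e_m)\det(z_1,\dots,z_m)^2\,.$$
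\end{lemma}

\begin{proof}
We may assume that the $z_i$ are independent. Fix all but one of them, let $H$ be the
hyperplane which the fixed vectors span, and let $\nu$ be a unit normal to $H$. Write
the remaining vector as $y+s\nu$ with $y\in H$. Then $F$ is a quadratic form in
$(y,s)$. It vanishes for $s=0$, and reflection in $H$ shows that it is even in $s$.
It is therefore a constant multiple of $s^2$, and does not depend on $y$.

So neither side of the asserted formula changes when we add to one argument a linear
combination of the others. By the Gram--Schmidt process and homogeneity, it is enough
to check the formula on orthonormal bases. There it holds by $O(m)$-invariance.
\end{proof}

\subsection{Proof of Theorem \ref{thm-1.1} and of Theorem \ref{thm-1.2}}
\label{sect-2.5}
Assertion~(1) of Theorem~\ref{thm-1.2} is Lemma~\ref{lem-2.2}. Let
$Q\in\mathcal{I}^2_{m,n}$ satisfy $r(Q)=0$. The polynomial $F_\kappa$ has $2\ell+1$
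arguments. If it is not zero, then Lemma~\ref{lem-2.3}~(2) and (3) give
\begin{equation}\label{eqn-2.b}
m\le2\ell+1\le n+1\,.
\end{equation}
For $m>n+1$ this is impossible, so $Q=0$ by Lemma~\ref{lem-2.3}~(1). This proves
Assertion~(2).

Let $m=n+1$. Then (\ref{eqn-2.b}) forces $2\ell=n$, so the only $F_\kappa$ which can
be non-zero is $F:=F_{(2,\dots,2)}$ with $\ell=n/2$. It has exactly $m$ arguments, is
quadratic in each, and vanishes when they are dependent. By Lemma~\ref{lem-2.4} and
Lemma~\ref{lem-2.3}~(1), the linear functional $Q\mapsto F(e_1,\dots,e_m)$ is
injective on $\ker(r)$. Hence $\dim\ker(r)\le1$.

It remains to see that $T^2_{n+1,n}$ is a non-zero element of $\ker(r)$. The
curvature tensor of $N\times\mathbb{R}$ is pulled back from $N$, so
$r(T^2_{n+1,n})=T^2_{n,n}$. This is zero, because it is alternating in $n+1$ indices
which take only $n$ values. On the unit sphere $S^{n+1}$ we have
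$R_{ijkl}=\delta_{il}\delta_{jk}-\delta_{ik}\delta_{jl}$, and so
$T^2_{n+1,n}=2^{n/2}\,n!\,g\ne0$. This proves Assertion~(3) and completes the proof
of Theorem~\ref{thm-1.2}.

For Theorem~\ref{thm-1.1} we omit $w$, so that (\ref{eqn-2.b}) becomes
$m\le2\ell\le n$. The same argument shows that $r$ is surjective, that it is
injective for $m>n$, and that $\dim\ker(r)\le1$ for $m=n$. Finally,
$r(E_{n,n})=E_{n-1,n}=0$, whereas $E_{n,n}=2^{n/2}\,n!$ on the unit sphere $S^n$.
\hfill\qed

\end{document}
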